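\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\tens}{\otimes}
\newcommand{\of}{\circ}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
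\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title{PROPs with free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which PROPs have free algebras in a given category $M$. Here $M$ is any presentable semiadditive closed symmetric monoidal category, or $\infty$-category, that is generated by dualisable objects. Examples are modules over any commutative ring, chain complexes and spectra. Our main result states that the algebras in $M$ of a (coloured, enriched) PROP admit free objects if and only if they are the algebras of an operad in $M$. Thus all free algebras in $M$ are algebraic Kan extensions, although in general for a PROP different from the given one. As applications we show that, over a field, every type of bialgebra that is closed under direct products is operadic and that, over an infinite field of positive characteristic, no PROP describes restricted Lie algebras or divided power algebras. The analogous statements for cofree algebras, and for algebras freely generated by cocommutative coalgebras, are shown to be false.
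\end{abstract}

\section{Introduction}
Algebraic structures on an object $A$ of a symmetric monoidal category $M$ are described by PROPs when they involve operations $A^{\tens m} \to A^{\tens n}$, and by operads when operations $A^{\tens m} \to A$ suffice. An operad $O$ always has free algebras, given by the formula
\begin{equation}\label{free formula}
  X \longmapsto \coprod_{n \geq 0} O(n) \tens_{\Sigma_n} X^{\tens n}.
\end{equation}
A PROP need not have them: a vector space generates neither a free coalgebra nor a free bialgebra. This difference has often been pointed out, see e.g.\ \cite{Loday} and Section~4.6 of \cite{Hyland}, and it is a reason why the homotopy theory of algebras of PROPs needs methods of its own \cite{Yalin}. The purpose of this paper is to answer the question that it raises: \emph{which PROPs have free algebras in a given category $M$?}

The general method of constructing free algebras is that of algebraic Kan extension. Getzler \cite{Getzler} showed that left Kan extension along a symmetric monoidal functor preserves symmetric monoidal functors as soon as a Beck--Chevalley condition holds. This idea has been developed in various formal settings by Melli\`es and Tabareau \cite{MT}, Koudenburg \cite{Koudenburg} and Weber \cite{Weber}; in \cite{Koudenburg} it is used to construct the bicommutative Hopf monoid freely generated by a cocommutative comonoid. Batanin, Kock and Weber \cite{BKW} proved that, for the inclusion of the colours into a PROP, the Beck--Chevalley condition singles out the PROPs generated by operads. Enriched versions of this characterisation are due to Caviglia \cite{Caviglia} and, for $\infty$-operads, to Zetto \cite{Zetto}.

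These results tell us when one particular formula produces free algebras in all categories at once. They leave open whether free algebras can exist in a given category for some other reason, and they can. In the category of sets every unenriched PROP has free algebras, because it generates a Lawvere theory, and many of these theories are not operadic. In vector spaces too there are PROPs that have free algebras and violate the Beck--Chevalley condition (Example~\ref{not Beck-Chevalley}). Our main result shows that, in the categories of linear algebra and stable homotopy theory, such a violation is always a defect of the presentation.

\begin{theorem}[See Theorem~\ref{main}]\label{intro}
  Let $M$ be a presentable closed symmetric monoidal category, or $\infty$-category, that is semiadditive and is generated under colimits by its dualisable objects. For a PROP $\PP$ enriched in $M$, with set of colours $C$, the following conditions on the forgetful functor $U\colon \Alg(\PP, M) \to M^C$ are equivalent:
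  \begin{enumerate}
    \item[\textup{(f)}] $U$ has a left adjoint;
    \item[\textup{(l)}] $\Alg(\PP, M)$ has small limits and $U$ preserves them;
    \item[\textup{(o)}] there are a $C$-coloured operad $O$ in $M$ and an equivalence $\Alg(O, M) \simeq \Alg(\PP, M)$ that commutes with the forgetful functors.
  \end{enumerate}
\end{theorem}

The substance of the theorem is the implication (f) $\Rightarrow$ (o). Its hypothesis concerns the single category $M$, and the left adjoint is not assumed to be enriched or to be compatible with any change of base. There are no conditions of finiteness, flatness or characteristic. Nevertheless the free algebras are forced to be of the form \eqref{free formula}. The operad $O$ has to be constructed, since its operations need not be operations of $\PP$.

We now describe the proof along with the contents of the paper. In \S2 we recall PROPs and operads in a form that allows their algebras to be transported along symmetric monoidal functors. In \S3 we show that the category of symmetric sequences in $M$ is a symmetric monoidal retract of a category of diagrams in $M$. It follows that, if (f) holds, then there is a free $\PP$-algebra $G$ on the generic object of the category of symmetric sequences. Its underlying sequence is the candidate for $O$.

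The main difficulty is to show that $G$ stays free when an object of $M$ is substituted for the generic one. The tool for this is obtained in \S4: if the $\PP$-algebras in $M$ are closed under finite products then they can be tensored with arbitrary commutative monoids. For operads this construction is classical. For PROPs no formula is available, and we recover the tensor product from the finite powers of an algebra. In \S5 we combine these results to prove the main theorem, and deduce a version for morphisms of PROPs.

Finally \S6 contains applications over a field, together with two examples that mark the limits of the theorem. A PROP can have cofree algebras without these being coalgebras of an operad. And algebras freely generated by cocommutative coalgebras can exist without being given by any Kan extension.

\section{PROPs and operads over a base}
We treat ordinary categories and $\infty$-categories at the same time. Thus `category' means $\infty$-category in the sense of \cite{HTT, HA}, all algebraic notions are homotopy coherent, and $\Map$ denotes the mapping space. If $M$ is an ordinary category then so are all the categories in which we take algebras. In that case $\Map$ is the hom-set, and $\simeq$ means isomorphism of objects or equality of morphisms.

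\subsection{Bases and rigs.}
\begin{definition}
  A \emph{base} is a presentable symmetric monoidal category $M = (M, \tens, I)$ whose tensor product preserves colimits in each variable. We call $M$ \emph{linear} if it is semiadditive (finite products and finite coproducts agree) and is generated under colimits by its dualisable objects.
\end{definition}

\begin{example}
  The ordinary categories of modules, graded modules and chain complexes over a commutative ring are linear bases. So are those of modules over a commutative semiring and of representations of an affine group scheme over a field. Among $\infty$-categories we have spectra, modules over a commutative ring spectrum, and genuine $G$-spectra for a finite group $G$.
\end{example}

Fix a base $M$. A \emph{rig} is a base $N$ equipped with a cocontinuous symmetric monoidal functor $M \to N$, which we leave out of the notation. The morphisms of rigs are the cocontinuous symmetric monoidal functors under $M$. Together with the monoidal transformations under $M$ they form a $2$-category $\Rig$, for which we refer to \cite{Arakawa, Zetto}. For an object $Y$ of a rig $N$ we write $\Hom(Y, -)\colon N \to M$ for the right adjoint of $- \tens Y$. We use the following standard facts; see Sections 3.2.3 and 4.8.1 of \cite{HA}.
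\begin{enumerate}
  \item[(R1)] For a small category $J$ the pointwise tensor product makes $\Fun(J, N)$ into a rig, and $\Rig(N', \Fun(J, N)) \simeq \Fun(J, \Rig(N', N))$.
  \item[(R2)] The categories $\Rig(N', N)$ have sifted colimits, which are computed pointwise. Hence composition preserves them in each variable.
  \item[(R3)] For a small symmetric monoidal category $\mathbb A$, Day convolution makes $\Fun(\mathbb A^{\mathrm{op}}, M)$ into a rig $M[\mathbb A]$, and $\Rig(M[\mathbb A], N)$ is the category $\Fun^\tens(\mathbb A, N)$ of symmetric monoidal functors. The morphism corresponding to $H\colon \mathbb A \to N$ has right adjoint $Z \mapsto \Hom(H-, Z)$.
\end{enumerate}

Two cases of (R3) are used throughout. Firstly, fix a set $C$ of colours and let $\mathbb A$ be the free symmetric monoidal category on $C$. We obtain the rig $\Seq$ of $C$-coloured \emph{symmetric sequences}. It contains a \emph{generic family} $x = (x_c)_{c \in C}$, and evaluation at $x$ is an equivalence $\Rig(\Seq, N) \simeq N^C$. We identify a family $Y \in N^C$ with the corresponding morphism, whose effect we denote by $F \mapsto F(Y)$. For a single colour $F(Y) = \coprod_n F(n) \tens_{\Sigma_n} Y^{\tens n}$, where $\tens_{\Sigma_n}$ denotes the colimit over $\Sigma_n$ in $N$.

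Secondly, let $\Fin$ be the category of finite sets under disjoint union. The rig $M[\Fin]$ contains a \emph{generic commutative monoid} $r$, represented by the singleton, and $\Rig(M[\Fin], N)$ is the category of commutative monoids in $N$.

\subsection{PROPs.}
It is convenient to encode the enrichment of a PROP by adjoining objects of $M$ to it as constants.

\begin{definition}
  A \emph{PROP over $M$}, with colours $C$, consists of symmetric monoidal functors $\PP \leftarrow \KK \to M$, with $\PP$ and $\KK$ small, and objects $(p_c)_{c \in C}$ of $\PP$. We require every object of $\PP$ to be of the form $K \tens p_{c_1} \tens \dotsb \tens p_{c_n}$, with $K \in \KK$ and $n \geq 0$.

  An \emph{algebra} of $\PP$ in a rig $N$ is a symmetric monoidal functor $A\colon \PP \to N$ under $\KK$. That is, $\Alg(\PP, N)$ is the fibre of $\Fun^\tens(\PP, N) \to \Fun^\tens(\KK, N)$ over $\KK \to M \to N$. The forgetful functor $U\colon \Alg(\PP, N) \to N^C$ evaluates at the objects $p_c$.
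\end{definition}

\begin{example}
  With $\KK$ trivial we obtain the unenriched coloured PROPs. For a PROP $P$ that is linear over a commutative ring $k$, let $\KK$ consist of the modules $k^i$. Let $\PP$ have objects $k^i \tens p^{\tens m}$, and take as morphisms $k^i \tens p^{\tens m} \to k^j \tens p^{\tens n}$ the $j \times i$-matrices over $P(m, n)$. A symmetric monoidal functor under $\KK$ is automatically $k$-linear, so that $\Alg(\PP, M)$ is the usual category of $P$-algebras.

  In the same way, for any PROP $P$ enriched in $M$ we take for $\KK$ a small full symmetric monoidal subcategory of $M$ containing the hom-objects of $P$, and for $\PP$ the free completion of $P$ under tensors with objects of $\KK$.
\end{example}

Let $\widehat\PP$ be the pushout, among bases, of the presheaf category of $\PP$ and $M$ under the presheaf category of $\KK$. By the universal property of Day convolution
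\[
  \Alg(\PP, N) \simeq \Rig(\widehat\PP, N),
\]
and $U$ is precomposition with the family $p\colon \Seq \to \widehat\PP$. In particular morphisms of rigs carry algebras to algebras, compatibly with $U$. For $G \in \Alg(\PP, \Seq)$ and $Y \in N^C$ we thus have an algebra $G(Y) = Y \of G$ in $N$, which is functorial in $Y$.

We say that an algebra $A$ in $N$ is \emph{free on $Y$}, by way of a map $Y \to UA$, if the induced map $\Map(A, A') \to \Map(Y, UA')$ is an equivalence for every algebra $A'$ in $N$. The next lemma is the formal part of the main theorem, and holds for any base.

\begin{lemma}\label{formal}
  For every rig $N$ the category $\Alg(\PP, N)$ has sifted colimits, and $U$ is conservative and preserves them. Conditions \textup{(f)} and \textup{(l)} of Theorem~\ref{intro} are equivalent.
\end{lemma}
\begin{proof}
  The claim on sifted colimits is (R2). A morphism of algebras is invertible on the objects of $\KK$. If it is invertible on the $p_c$ then it is so on all objects of $\PP$; thus $U$ is conservative. If (f) holds then $U$ is monadic by Theorem~4.7.3.5 of \cite{HA}, which gives (l).

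  For the converse, the lax symmetric monoidal functors $\PP \to M$ form a presentable category (Corollary~3.2.3.5 of \cite{HA}). We obtain $\Alg(\PP, M)$ from it by requiring a set of structure maps to be invertible and then passing to a fibre. Both steps are limits along accessible functors, so $\Alg(\PP, M)$ and $U$ are accessible (Proposition~5.4.7.3 of \cite{HTT}). Hence $U$ satisfies the solution set condition, and (l) implies (f) by the general adjoint functor theorem \cite{NRS}.
\end{proof}

\subsection{Operads.}
We use the description of operads that goes back to Carboni (see \cite{Kelly}) and was adapted to $\infty$-categories by Brantner \cite{Brantner}. The coloured case is treated in \cite{Zetto}, and comparisons with other definitions are given there and in \cite{Arakawa}.

\begin{definition}
  A $C$-coloured \emph{operad} in $M$ is a monoid $O$ in the monoidal category $\E = (\Rig(\Seq, \Seq), \of)$. The category $\Alg(O, N)$ of its algebras in a rig $N$ is that of right $O$-modules in $\Rig(\Seq, N) = N^C$.
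\end{definition}

Under $\E \simeq \Seq^C$ composition is the substitution product, written in reverse order. For an ordinary base we therefore recover coloured symmetric operads and their algebras. The free $O$-algebra on $Y$ is $Y \of O = O(Y)$, as in \eqref{free formula}.

\section{The generic free algebra}
Free algebras in $M$ give free algebras in each rig $\Fun(J, M)$, by applying the left adjoint pointwise. In this section we pass from there to symmetric sequences.

Let $\F$ be the free semiadditive category on objects $[c]$, one for each $c \in C$. It is the category of spans of finite $C$-coloured sets; see \cite{Harpaz} for the case of one colour, from which the general case is obtained as a direct sum. (For ordinary $M$ its homotopy category, of matrices of natural numbers, may be used instead.) Call a functor \emph{additive} if it preserves finite direct sums. For semiadditive $N$, evaluation at the objects $[c]$ identifies the category of additive functors $\F \to N$ with $N^C$, and likewise for $\F^{\mathrm{op}}$.

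Assume that $M$ is semiadditive and put $\D = \Fun(\F, M)$, with the pointwise tensor product. Let $\iota_c \in \D$ be the additive functor with $\iota_c[c] = I$ and $\iota_c[d] = 0$ for $d \neq c$. The family $\iota = (\iota_c)$ corresponds to a morphism of rigs $\ev\colon \Seq \to \D$.

\begin{proposition}\label{retraction}
  If $M$ is semiadditive then there is a morphism of rigs $\partial\colon \D \to \Seq$ such that $\partial \of \ev \simeq \id$ as morphisms of rigs.
\end{proposition}

The morphism $\partial$ extracts Taylor coefficients. It is an elementary relative of the Goodwillie derivatives, which are symmetric monoidal by work of Hahn and Yuan and of Blans and Blom; see \cite{BB}. The computation below is the argument of Pirashvili's vanishing lemma \cite{Pirashvili}.

\begin{proof}
  Since $\oplus$ is the cartesian product of $\F^{\mathrm{op}}$, Day convolution with respect to $\oplus$ is the pointwise tensor product. Thus $\D \simeq M[\F^{\mathrm{op}}]$. Let $h\colon \F^{\mathrm{op}} \to \Seq$ be the additive functor with $h[c] = x_c$. The free commutative monoid functor $\Sym$ takes direct sums to tensor products, so $\Sym \of h$ is symmetric monoidal. Let $\partial$ be the morphism that corresponds to it under (R3).

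  By the universal property of $\Seq$ it suffices to prove that $\partial\iota_c \simeq x_c$. By (R3) we have, naturally in $Z \in \Seq$,
  \begin{equation}\label{Taylor}
    \Map(\partial\iota_c, Z) \simeq \Map\bigl(\iota_c, \Hom(\Sym h, Z)\bigr) \simeq \prod_{n \geq 0} \Map\bigl(\iota_c, \Hom(h^{\tens n}, Z)\bigr)^{h\Sigma_n}.
  \end{equation}
  Fix $n$ and define $H\colon \F^n \to M$ by $H(s_1, \dotsc, s_n) = \Hom(hs_1 \tens \dotsb \tens hs_n, Z)$. The diagonal $\Delta\colon \F \to \F^n$ is left adjoint to the sum $\oplus\colon \F^n \to \F$. The inclusion $\mathrm{in}_i\colon s \mapsto (0, \dotsc, s, \dotsc, 0)$ is left adjoint to the projection $\mathrm{pr}_i$. As $\iota_c$ is additive we get
  \[
    \Map(\iota_c, H \of \Delta) \simeq \Map(\iota_c \of {\oplus}, H) \simeq \prod_{i=1}^n \Map(\iota_c \of \mathrm{pr}_i, H) \simeq \prod_{i=1}^n \Map(\iota_c, H \of \mathrm{in}_i).
  \]
  For $n = 0$ this product is empty, while for $n \geq 2$ each $H \of \mathrm{in}_i$ is zero. Hence all factors of \eqref{Taylor} with $n \neq 1$ are contractible. For $n = 1$ the functor $H$ is additive, so that
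  \[
    \Map(\iota_c, H) \simeq \Map(I, H[c]) \simeq \Map(x_c, Z).
  \]
  The Yoneda lemma now gives $\partial\iota_c \simeq x_c$.
\end{proof}

\begin{proposition}\label{generic}
  Let $M$ be semiadditive and suppose that $U\colon \Alg(\PP, M) \to M^C$ has a left adjoint $L$. Then there is an algebra $G \in \Alg(\PP, \Seq)$ that is free on the generic family, by way of a map $\eta\colon x \to UG$.
\end{proposition}
\begin{proof}
  Regard $\iota$ as a functor $\F \to M^C$. By (R1) the composite $L\iota$ is an algebra in $\D$ that is free on $\iota$. Consider the maps
  \[
    \Map(x, UA) \xrightarrow{\ev} \Map(\iota, U\ev A) \simeq \Map(L\iota, \ev A) \xrightarrow{\partial} \Map(\partial(L\iota), A) \to \Map(x, UA),
  \]
  natural in $A \in \Alg(\PP, \Seq)$, the last of which is restriction along the image under $\partial$ of the unit $\iota \to UL\iota$. Their composite is the action of $\partial \of \ev \simeq \id$. Thus the functor $\Map(x, U-)$ is a retract of a corepresentable functor. Since $\Alg(\PP, \Seq)$ has filtered colimits it is idempotent complete, so that this retract is itself corepresentable.
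\end{proof}

\section{Tensoring algebras with commutative monoids}
In this section $M$ is semiadditive. We write $q\colon M[\Fin] \to M$ for the morphism that sends the generic commutative monoid $r$ to $I$.

\begin{proposition}\label{tensoring}
  Suppose that $\Alg(\PP, M)$ has finite products and that $U$ preserves them. Then there is a functor
  \[
    - \tens r\colon \Alg(\PP, M) \to \Alg(\PP, M[\Fin])
  \]
  with compatible natural equivalences $U(A \tens r) \simeq (UA) \tens r$ and $q(A \tens r) \simeq A$, such that $q$ induces equivalences
  \[
    \Map(A', A \tens r) \simeq \Map(qA', A) \qquad\text{and}\qquad \Map(F, Y \tens r) \simeq \Map(qF, Y)
  \]
  for all algebras $A'$ and objects $F$ in $M[\Fin]$, and all algebras $A$ and objects $Y$ in $M$.
\end{proposition}

Given a commutative monoid $R$ in a rig $N$, we denote by $A \tens R \in \Alg(\PP, N)$ the image of $A \tens r$ under the morphism $M[\Fin] \to N$ that sends $r$ to $R$. By construction $A \tens R$ is functorial in $A$ and in $R$, and its underlying family is $(UA) \tens R$. Moreover $A \tens I \simeq A$ in $M$, and $f(A \tens R) \simeq A \tens fR$ for every morphism of rigs $f\colon N \to N'$.

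\begin{example}
  For a linear PROP over a commutative ring the construction is as follows. An operation $\theta$ with $m$ inputs and $n$ outputs acts on the powers $A^S$ naturally in the finite set $S$. This forces a decomposition $\theta = \sum_\phi \theta_\phi$ of its action on $A$, indexed by the functions $\phi\colon m \to n$. On $A \tens R$ it then acts by
  \[
    \bigotimes_{i=1}^m (a_i \tens r_i) \longmapsto \sum_\phi \theta_\phi(a_1 \tens \dotsb \tens a_m) \tens \bigotimes_{j=1}^n \prod_{\phi(i) = j} r_i.
  \]
\end{example}

For the proof let $\Pi = \Fun(\Fin^{\mathrm{op}}, M)$, with the pointwise tensor product. The powers $S \mapsto I^S$ of the commutative monoid $I$ form a commutative monoid in $\Pi$. Let $\Theta\colon M[\Fin] \to \Pi$ be the corresponding morphism of rigs; followed by evaluation at the singleton it gives $q$. We call an object of $M[\Fin]$ a \emph{monomial} if it is of the form $Y \tens r^{\tens n}$, with $Y \in M$ and $n \geq 0$.

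\begin{lemma}\label{monomials}
  The functor $\Theta(Y \tens r^{\tens n})$ is the right Kan extension of $Y$ along $\{n\} \to \Fin^{\mathrm{op}}$. For every $F \in M[\Fin]$ and every monomial $F'$, the map $\Theta\colon \Map(F, F') \to \Map(\Theta F, \Theta F')$ is an equivalence.
\end{lemma}
\begin{proof}
  By semiadditivity the tensor product distributes over finite products, so that
  \[
    \Theta(Y \tens r^{\tens n})(S) = Y \tens (I^S)^{\tens n} \simeq Y^{\Fin(n, S)}.
  \]
  This is the formula for the right Kan extension. In these terms the map $r^{\tens m} \to r^{\tens n}$ given by a function $\phi\colon m \to n$ is sent to restriction along $- \of \phi\colon \Fin(n, S) \to \Fin(m, S)$.

  The monomials generate $M[\Fin]$ under colimits and $\Theta$ is cocontinuous. For the second assertion we may therefore take $F = Z \tens r^{\tens m}$ and $F' = Y \tens r^{\tens n}$. By the Yoneda lemma and the first assertion, the map in question takes the form
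  \[
    \Map\Bigl(Z, \coprod_{\phi\colon m \to n} Y\Bigr) \longrightarrow \Map\Bigl(\prod_{\phi\colon m \to n} Z, Y\Bigr).
  \]
  It is a homomorphism of commutative monoids, because $\Theta$ is additive, and each side is a direct sum of copies of $\Map(Z, Y)$ indexed by the functions $\phi$. On the left the summand indexed by $\phi$ consists of the maps $f \tens \phi$. The image of $f \tens \phi$ is found by evaluating $\Theta(f \tens \phi)$ at $S = n$ and projecting to the coordinate $\id_n$. This gives $f \of \mathrm{pr}_\phi$, naturally in $f$. So the homomorphism has the identity matrix, and is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tensoring}]
  Given an algebra $A$ in $M$, its powers $S \mapsto A^S$ form the right Kan extension $A^\bullet\colon \Fin^{\mathrm{op}} \to \Alg(\PP, M)$ of $A$ along $\{1\} \to \Fin^{\mathrm{op}}$. By (R1) we can regard $A^\bullet$ as an algebra in $\Pi$. Since $U$ preserves finite products, the lemma shows that $UA^\bullet \simeq \Theta(UA \tens r)$.

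  The monomials are closed under tensor products and include the objects coming from $M$. By the lemma $\Theta$ restricts to a symmetric monoidal equivalence, under $M$, from the full subcategory of monomials onto a full subcategory $\Pi_0 \subset \Pi$. Every object of $\PP$ is a tensor product of colours and an object of $\KK$, so $A^\bullet\colon \PP \to \Pi$ takes its values in $\Pi_0$. We define $A \tens r$ to be the composite of $A^\bullet$ with the inverse of this equivalence. It is functorial in $A$ and has underlying family $UA \tens r$, while $q(A \tens r) \simeq A^1 = A$.

  To prove the universal property let $\Theta_*$ be the right adjoint of $\Theta$. It is lax symmetric monoidal, and the adjunction $\Theta \dashv \Theta_*$ induces one between the categories of lax symmetric monoidal functors out of $\PP$; see Section~7.3.2 of \cite{HA}. The lemma says that the unit $F' \to \Theta_*\Theta F'$ is invertible for monomials $F'$. Hence $\Theta$ induces an equivalence on spaces of monoidal transformations into any functor whose values are monomials. The same holds with $\KK$ in place of $\PP$. Passing to fibres we obtain the first equivalence in
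  \[
    \Map(A', A \tens r) \simeq \Map(\Theta A', A^\bullet) \simeq \Map\bigl((\Theta A')(1), A\bigr) = \Map(qA', A),
  \]
  and the second is the universal property of the right Kan extension. The assertion on objects is the case $n = 1$ of the lemma.
\end{proof}

\section{Recognising operads}
We first show that the generic free algebra specialises to all free algebras in $M$, and then use this to give it the structure of an operad.

\begin{proposition}\label{specialisation}
  Let $M$ be a linear base, suppose that $U\colon \Alg(\PP, M) \to M^C$ has a left adjoint $L$, and let $\eta\colon x \to UG$ be as in Proposition~\ref{generic}. If $N$ is $M$ or $\Seq$ then, for each $Y \in N^C$, the algebra $G(Y)$ is free on $Y$ by way of $\eta(Y)$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{formal} we may apply Proposition~\ref{tensoring}. For $X \in M^C$ let $\alpha_X\colon LX \to G(X)$ be the morphism that extends $\eta(X)$; it is natural in $X$.

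  \emph{Dualisable families in $M$.} Suppose that every $X_c$ is dualisable. In $\Seq$ consider the commutative monoid
  \[
    R = \Sym\Bigl(\coprod_{c \in C} X_c^\vee \tens x_c\Bigr).
  \]
  The coevaluations give a map of families $\tau\colon x \to X \tens R$, with components $x_c \to X_c \tens X_c^\vee \tens x_c \to X_c \tens R$. The evaluations give a morphism of commutative monoids $e\colon R(X) \to I$ in $M$. By the triangle identity
  \begin{equation}\label{triangle}
    (X \tens e) \of \tau(X) \simeq \id_X.
  \end{equation}

  Let $A$ be an algebra in $M$ and $u\colon X \to UA$ a map. Since $G$ is free, the map $(u \tens R) \of \tau$ extends uniquely to a morphism $u^\sharp\colon G \to A \tens R$ of algebras in $\Seq$. Substituting $X$ for $x$ we obtain a morphism of algebras in $M$,
  \[
    u^\flat = \bigl[G(X) \xrightarrow{u^\sharp(X)} A \tens R(X) \xrightarrow{A \tens e} A\bigr].
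  \]
  We claim that
  \begin{enumerate}
    \item[(i)] $Uu^\flat \of \eta(X) \simeq u$;
    \item[(ii)] $f \of u^\flat \simeq (Uf \of u)^\flat$ for every morphism of algebras $f\colon A \to A'$;
    \item[(iii)] $\eta(X)^\flat \simeq \id_{G(X)}$.
  \end{enumerate}
  Here (i) follows from \eqref{triangle}. For (ii), the freeness of $G$ gives $(f \tens R) \of u^\sharp \simeq (Uf \of u)^\sharp$, and $A \tens e$ is natural in $A$.

  To prove (iii) consider the algebra $G(X \tens r)$ in $M[\Fin]$, which $q$ sends to $G(X)$. By Proposition~\ref{tensoring} there is a morphism of algebras
  \[
    \kappa\colon G(X \tens r) \to G(X) \tens r \qquad\text{with}\qquad q\kappa \simeq \id.
  \]
  The maps $U\kappa \of \eta(X \tens r)$ and $\eta(X) \tens r$, from $X \tens r$ to $UG(X) \tens r$, are both sent to $\eta(X)$ by $q$. By the same proposition they agree. Replacing $r$ by a commutative monoid $R'$ in any rig we get morphisms $\kappa_{R'}\colon G(X \tens R') \to G(X) \tens R'$. They are natural in $R'$ and preserved by morphisms of rigs, and they satisfy
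  \[
    U\kappa_{R'} \of \eta(X \tens R') \simeq \eta(X) \tens R' \qquad\text{and}\qquad \kappa_I \simeq \id_{G(X)}.
  \]
  By the naturality of $\eta$ it follows that the morphism
  \[
    G = G(x) \xrightarrow{G(\tau)} G(X \tens R) \xrightarrow{\kappa_R} G(X) \tens R
  \]
  extends $(\eta(X) \tens R) \of \tau$, so that it is $\eta(X)^\sharp$. Using the naturality of $\kappa$ with respect to $e$, and then \eqref{triangle}, we conclude that
  \[
    \eta(X)^\flat \simeq (G(X) \tens e) \of \kappa_{R(X)} \of G(\tau(X)) \simeq \kappa_I \of G(X \tens e) \of G(\tau(X)) \simeq \id.
  \]
  This proves (iii).

  Now let $\lambda\colon X \to ULX$ be the unit. By (i) and the freeness of $LX$ we have $\lambda^\flat \of \alpha_X \simeq \id$. By (ii) and (iii) we have $\alpha_X \of \lambda^\flat \simeq \eta(X)^\flat \simeq \id$. Hence $\alpha_X$ is invertible.

  \emph{All families in $M$.} Let $\mathcal X \subset M^C$ be the closure of the dualisable families under sifted colimits. Both $L$ and, by (R2), $G(-)$ preserve sifted colimits, so $\alpha$ is invertible on $\mathcal X$. The dualisable families are closed under finite sums, and $\oplus$ preserves sifted colimits in each variable. Therefore $\mathcal X$ is closed under finite sums as well, and hence under all colimits. Since the dualisable families generate $M^C$, we have $\mathcal X = M^C$. This settles the case $N = M$.

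  \emph{Families in $\Seq$.} For $Y' \in \D^C$ the algebra $G(Y')$ is pointwise free, so it is free on $Y'$ by (R1). Given $Y \in \Seq^C$ and $A \in \Alg(\PP, \Seq)$, the morphisms $\ev$ and $\partial$ of Proposition~\ref{retraction} exhibit the map $\Map(G(Y), A) \to \Map(Y, UA)$ as a retract of
  \[
    \Map(G(\ev Y), \ev A) \to \Map(\ev Y, U\ev A).
  \]
  The latter is an equivalence, and hence so is the former.
\end{proof}

We can now prove the main result, which contains Theorem~\ref{intro}.

\begin{theorem}\label{main}
  For a PROP $\PP$ over a linear base $M$, conditions \textup{(f)}, \textup{(l)} and \textup{(o)} are equivalent. If they hold then the underlying family $O = UG$ of the generic free algebra is an operad, and there are functors
  \[
    \Phi_N\colon \Alg(O, N) \to \Alg(\PP, N)
  \]
  over $N^C$, natural in the rig $N$, such that $\Phi_M$ and $\Phi_\Seq$ are equivalences.
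\end{theorem}
\begin{proof}
  Conditions (f) and (l) are equivalent by Lemma~\ref{formal}, and (o) implies (f) because operads have free algebras. Assume (f). We regard $G$ as a morphism $\widehat\PP \to \Seq$, so that $O = G \of p \in \E$ and $\eta\colon \id \to O$.

  \emph{The operad structure.} The monoidal category $\E$ acts from the left on $\Alg(\PP, \Seq) = \Rig(\widehat\PP, \Seq)$. By Proposition~\ref{specialisation} we have, naturally in $Y \in \E$,
  \[
    \Map(Y \of G, G) \simeq \Map(Y, O).
  \]
  Thus $O$ is an endomorphism object of $G$. As such it is a monoid in $\E$ over which $G$ is a left module, the action $a\colon O \of G \to G$ being the morphism that corresponds to $\id_O$; see Section~4.7.1 of \cite{HA}. The unit of $O$ corresponds to $\id_G$, and is therefore $\eta$. The morphism of left $O$-modules $O \to G \of p$ that extends $\eta$ is the composite
  \[
    O \xrightarrow{O \of \eta} O \of G \of p \xrightarrow{a \of p} G \of p,
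  \]
  which is the identity by the definition of $a$. So $G \of p$ is the regular left $O$-module.

  \emph{The comparison.} For an $O$-algebra $Y$ in $N$ we define
  \[
    \Phi_N(Y) = Y \of_O G = \operatorname*{colim}_{[n] \in \Delta^{\mathrm{op}}} Y \of O^{\of n} \of G \ \in\ \Rig(\widehat\PP, N).
  \]
  By (R2) this colimit exists and is natural in $N$, and
  \[
    U\Phi_N(Y) \simeq Y \of_O (G \of p) \simeq Y \of_O O \simeq Y.
  \]
  Hence $\Phi_N$ commutes with the forgetful functors. It sends the free $O$-algebra $X \of O$ to $X \of G = G(X)$, and the unit of the former to $\eta(X)$.

  Let $N$ be $M$ or $\Seq$. By Proposition~\ref{specialisation} both forgetful functors have left adjoints, and $\Phi_N$ preserves free algebras together with their units. Both forgetful functors are also conservative and preserve geometric realisations. A functor over $N^C$ with these properties is an equivalence, by Corollary~4.7.3.16 of \cite{HA}. This proves (o) and the final assertion.
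\end{proof}

\begin{remark}
  Suppose that $M$ is an ordinary category and that $\PP$ comes from an enriched PROP $P$. Let $\Env(O)$ be the PROP generated by $O$. Applying $\Phi$ to the universal $O$-algebra, in the rig of enriched presheaves on $\Env(O)$, gives a morphism of PROPs $P \to \Env(O)$. Restriction along it is the equivalence $\Phi_M$. The inclusion of the colours into $\Env(O)$ satisfies the Beck--Chevalley condition \cite{BKW, Caviglia}, and left Kan extension along it is \eqref{free formula}. In this sense every free algebra in $M$ is obtained from Getzler's theorem.
\end{remark}

By a \emph{morphism} $j\colon \PP \to \PP'$ of PROPs with colours $C$ we mean a morphism of rigs $\widehat\PP \to \widehat{\PP'}$ under $\Seq$. Every symmetric monoidal functor that preserves colours and constants induces one.

\begin{corollary}\label{relative}
  Let $j\colon \PP \to \PP'$ be a morphism of PROPs over a linear base $M$, and suppose that $\PP$ has free algebras in $M$. The functor $j^*\colon \Alg(\PP', M) \to \Alg(\PP, M)$ has a left adjoint precisely if it is equivalent, over $M^C$, to restriction along a morphism of operads $O \to O'$. The left adjoint is then the operadic left Kan extension $Y \mapsto Y \of_O O'$.
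\end{corollary}
\begin{proof}
  Restriction along a morphism of operads has the stated left adjoint. Conversely, if $j^*$ has a left adjoint then $\PP'$ has free algebras too. Let $(G, O, \Phi)$ and $(G', O', \Phi')$ be given by the theorem. The algebra $G' \of j \in \Alg(\PP, \Seq)$ is a left $O'$-module. The equivalence $\Phi_\Seq$ commutes with the action of $\E$, so $G' \of j \simeq W \of_O G$ for an $(O', O)$-bimodule $W$. As a left module $W$ is $U(G' \of j) = UG'$, the regular $O'$-module. Its right $O$-action is therefore given by a morphism of monoids $O \to O'$. For an $O'$-algebra $Y$ we now have
  \[
    j^*\Phi'_M(Y) \simeq Y \of_{O'} (G' \of j) \simeq Y \of_{O'} O' \of_O G \simeq Y \of_O G,
  \]
  which is the image under $\Phi_M$ of the restriction of $Y$.
\end{proof}

Neither condition in the definition of a linear base can be omitted from the theorem.

\begin{example}
  The category of sets is generated by its unit but is not semiadditive. Consider the PROP with no generating operations and the single relation that the symmetry of $p \tens p$ is the identity. Its algebras are the sets with at most one element, which form a reflective subcategory. They are not the algebras of an operad, because a set embeds into the free algebra that it generates for any operad.
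\end{example}

\begin{example}
  Let $M$ consist of the pairs $X = (X_0, X_1)$ of vector spaces, with
  \[
    X \tens Y = \bigl(X_0 \tens Y_0,\ (X_0 \tens Y_1) \oplus (X_1 \tens Y_0)\bigr).
  \]
  This base is additive. The linear PROP with the single relation $\id_{p \tens p} = 0$ has as algebras the pairs with $X_0 = 0$, and its free algebra on $X$ is $(0, X_1)$. If it satisfied (o) then $O(1)$, being a summand of the free algebra on $I$, would vanish. But then all $O$-algebras would vanish.
\end{example}

\section{Application: algebraic structures over a field}
In this final section $k$ is a field and all categories are ordinary. Unless stated otherwise, PROPs are $k$-linear and have one colour, and their algebras are taken in the category $\Vect$ of vector spaces. Such a PROP amounts to a set of operations $A^{\tens m} \to A^{\tens n}$ and a set of linear identities between their composites.

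\subsection{A preservation theorem.}
\begin{corollary}
  Let $M$ be the category of vector spaces, graded vector spaces or chain complexes over $k$, and let $\PP$ be a coloured PROP over $M$. If $\Alg(\PP, M)$ has small products and $U$ preserves them, then the $\PP$-algebras in $M$ are the algebras of an operad.
\end{corollary}
\begin{proof}
  The tensor product of $M$ preserves equalisers in each variable, and hence preserves coreflexive equalisers in both variables jointly. So the pointwise equaliser of a coreflexive pair of morphisms of algebras is again an algebra. All limits can be built from products and coreflexive equalisers, so that condition (l) holds.
\end{proof}

The main theorem also shows that operations with several outputs cannot be used to encode non-linear operations or identities.

\begin{corollary}
  Let $k$ be infinite of characteristic $\ell > 0$. None of the following categories is equivalent, over $\Vect$, to the category of algebras of a PROP: restricted Lie algebras; non-unital divided power algebras; for $\ell = 2$, Lie algebras with the identity $[v, v] = 0$.
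\end{corollary}
\begin{proof}
  Each of these categories has free algebras; let $T$ be the corresponding monad. If it came from a PROP then $T$ would be of the form \eqref{free formula}. As $k$ is infinite, the weight spaces of $T(k^n)$ under the diagonal torus are determined by the functor $T$. That of weight $(1, \dotsc, 1)$ in $T(k^n)$ would be $O(n)$, and the sum map $k^n \to k$ would identify its $\Sigma_n$-coinvariants with the space of weight $n$ in $T(k)$.

  Take $n = \ell$ and let $v$ generate $k$. In the first two cases the weight $\ell$ part of $T(k)$ contains the non-zero element $v^{[\ell]}$, respectively $\gamma_\ell(v)$. The part of weight $(1, \dotsc, 1)$ is spanned by Lie monomials, respectively by $v_1 \dotsm v_\ell$, and the sum map sends these to zero. In the third case the part of weight $(1, 1)$ is the trivial representation of $\Sigma_2$, whereas $T(k)$ vanishes in weight $2$.
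\end{proof}

\subsection{Free algebras and Kan extensions.}
The passage from $\PP$ to $O$ in the main theorem cannot be avoided.

\begin{example}\label{not Beck-Chevalley}
  Let $P$ be generated by one operation $\rho\colon p^{\tens 2} \to p^{\tens 2}$, subject to the relation $\rho_{12} = \rho_{13}$ on $p^{\tens 3}$, where the subscripts indicate the factors on which $\rho$ acts. In a non-zero algebra $A$ choose a vector $v$ and a functional $\xi$ with $\xi(v) = 1$, and put $t(a) = (\id \tens \xi)\rho(a \tens v)$. Evaluating the relation on $a \tens b \tens v$ and applying $\xi$ to the last factor shows that $\rho = t \tens \id$. Conversely every $t \tens \id$ satisfies the relation. A linear map $f$ is a morphism if and only if $ft \tens f = t'f \tens f$, that is $ft = t'f$.

  Thus the $P$-algebras are the $k[t]$-modules, and the free algebra on $X$ is $k[t] \tens X$. However $P(1, 1) = k$ and $P(m, 1) = 0$ for $m \neq 1$, so that the left Kan extension of $X$ to $P$ takes the value $X$ on $p$. By Getzler's theorem the Beck--Chevalley condition must fail.
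\end{example}

In Corollary~\ref{relative} we assumed that the source of $j$ has free algebras. This assumption is needed already when the source is the PROP of cocommutative comonoids, the case considered in the last section of \cite{Koudenburg}.

\begin{proposition}
  Let $k$ be algebraically closed of characteristic zero. There is a finitely presented PROP $\QQ$ whose algebras have underlying cocommutative coalgebras, such that the forgetful functor to cocommutative coalgebras has a left adjoint $L$ with the following property. The underlying vector space of $LZ$ is not given, naturally in the coalgebra $Z$, by left Kan extension along any morphism of PROPs out of the PROP of cocommutative comonoids.
\end{proposition}
\begin{proof}
  An algebra of $\QQ$ is a bicommutative Hopf algebra $A$, with product $\mu$, coproduct $\delta$ and counit $\varepsilon$, together with an idempotent linear map $\pi\colon A \to A$. We require that $\pi$ has primitive values, that $\pi(ab) = \pi(a)\varepsilon(b) + \varepsilon(a)\pi(b)$, and that the map
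  \[
    D\colon a \longmapsto \mu(\pi \tens \id)\delta(a) + \varepsilon(a)1
  \]
  is invertible; its inverse is a further generating operation.

  By the structure theorem for cocommutative Hopf algebras \cite{Sweedler} we have $A = k[\Gamma] \tens \Sym W$, where $\Gamma$ is the group of group-like elements and $W$ is the space of primitives. The image of $D$ lies in $WA + k1$, so $\Gamma$ is trivial. On $W$ the injective map $D$ agrees with the idempotent $\pi$, so $\pi$ is the identity on $W$. It vanishes on the other symmetric powers. Conversely $\Sym W$, with its projection onto $W$, is a $\QQ$-algebra, since $D$ acts on $\Sym^n W$ as $\max(n, 1)$. Morphisms of Hopf algebras preserve primitives, and so $W \mapsto \Sym W$ is an equivalence $\Vect \simeq \Alg(\QQ, \Vect)$.

  Every cocommutative coalgebra $Z$ is a direct sum of pointed irreducible ones, and among the latter $\Sym W$ is cofree on $W$ \cite{Sweedler}. Hence coalgebra maps $Z \to \Sym W$ correspond to linear maps $Z \to W$ that vanish on the span $Z_0$ of the group-like elements. The left adjoint is therefore $LZ = \Sym(Z/Z_0)$.

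  The PROP of cocommutative comonoids is $\Fin^{\mathrm{op}}$. So a left Kan extension as in the statement has the form
  \[
    Z \longmapsto \int^{n \in \Fin} F(n) \tens Z^{\tens n}
  \]
  for a functor $F\colon \Fin \to \Vect$. On the coalgebra $k[S]$ spanned by a finite set $S$ of group-like elements its value is $F(S)$, while $L(k[S]) = k$. If it agreed with $L$ then $F$ would be constant at $k$, and the coend would be $Z^{\tens 0} = k$ for every $Z$. But $LZ$ is infinite-dimensional whenever $Z \neq Z_0$.
\end{proof}

\subsection{Cofree algebras.}
One might expect a dual theorem, saying that a PROP with cofree algebras describes the coalgebras of an operad. This is false.

\begin{proposition}
  There is a PROP whose forgetful functor to $\Vect$ has a right adjoint, but whose category of algebras is not equivalent over $\Vect$ to that of the coalgebras of any operad.
\end{proposition}
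\begin{proof}
  Take the elements of the local ring $\Lambda = k[t]_{(t)}$ as unary operations, and adjoin an inverse of $1 - t \tens t\colon p^{\tens 2} \to p^{\tens 2}$. The algebras are the $\Lambda$-modules $A$ such that $1 - t \tens t$ is invertible on $A \tens_k A$. This holds if $t$ is locally nilpotent on $A$. Otherwise $A' = k(t) \tens_\Lambda A$ is non-zero, and $A' \tens_k A'$ is a localisation of $A \tens_k A$ that is a non-zero free module over $k(t) \tens_k k(t)$. In this ring $1 - t \tens t$ is not a unit, as it is killed by the homomorphism $f \tens g \mapsto f(t)g(1/t)$ to $k(t)$. So the algebras are exactly the vector spaces with a locally nilpotent operator. These are the comodules of the coalgebra dual to $k[[t]]$, so that cofree algebras exist.

  Suppose that they are the coalgebras of an operad $O$, so that each element of $O(n)$ gives a natural map $\theta\colon A \to A^{\tens n}$. For $n = 0$ naturality with respect to the zero map shows that $\theta = 0$. For $n \geq 2$ apply $\mathrm{pr}_1 \tens \mathrm{pr}_2^{\tens(n-1)}$ to the identity $\theta(a, a) = \theta(a, 0) + \theta(0, a)$ for the algebra $A \oplus A$. By naturality with respect to the diagonal and the two inclusions, this gives $\theta(a) = 0$. Thus only $O(1)$ acts non-trivially on $O$-coalgebras. It follows that a direct product of $O$-coalgebras is an $O$-coalgebra, with the projections as morphisms. This is a contradiction, because $t$ is not locally nilpotent on $\prod_n k[t]/(t^n)$.
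\end{proof}

\end{document}
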